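\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{{\bf A Hasse-Weber invariant determines its elliptic curve and its torsion point}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that Weber's $\tau$-function takes different values at non-isomorphic pairs $(E,P)$, where $E$ runs through all elliptic curves with complex multiplication and $j(E)\neq 0,1728$, and $P$ through their nonzero torsion points. In particular, $j(E)$ lies in $\Q(\tau(E,P))$. This extends Sugawara's conjecture, proved by Morton, from maximal orders to all orders, from conductors to all moduli, and from the imaginary quadratic base field to $\Q$.
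\end{abstract}

\section{Introduction.}

Let $K$ be an imaginary quadratic field, with ring of integers $R_K$ and discriminant $d_K$, and let $\mm\neq 1$ be an ideal of $R_K$. In 1927 Hasse \cite{h} obtained the ray class field modulo $\mm$ by adjoining two numbers to $K$:
\begin{equation}\label{hasse}
\textsf{K}_\mm=K\big(j(E),\tau(E,P)\big).
\end{equation}
Here $E=\C/\mathfrak a$ has complex multiplication by $R_K$, the point $P=z+\mathfrak a$ has annihilator $\mm$, and
$$\tau(E,P)=-2^73^5\,\frac{g_2g_3}{\Delta}\,\wp(z,\mathfrak a),\qquad \Delta=g_2^3-27g_3^2,$$
is Weber's function in Hasse's normalization. (For $d_K=-4,-3$ one uses a multiple of $\wp^2$ or $\wp^3$ instead.) He asked whether $j(E)$ can be left out of \eqref{hasse}. \medskip

Sugawara \cite{su} conjectured that it can, and proved this for all but finitely many conductors in each field. The moduli $\mm=(n)$ were treated by Koo, Shin and Yoon \cite{ksy} and by Jung, Koo and Shin \cite{jks1}. Morton \cite{m} settled the remaining families by explicit calculations on normal forms of elliptic curves. His theorem is that $\textsf{K}_\mm=K(\tau(E,P))$ whenever $\mm$ is the conductor of $\textsf{K}_\mm/K$. He also obtained this equality for the divisors of a split prime $2$ and the prime divisors of a split prime $3$, which are not conductors. Jung, Koo and Shin \cite{jks2} have recently given an analytic proof of Morton's theorem, under the same hypothesis on $\mm$. All of these results concern the maximal order, and generation over $K$. \medskip

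In this paper a {\it CM pair} $(E,P)$ consists of an elliptic curve $E/\C$, whose endomorphism ring is any imaginary quadratic order $\OO$ of discriminant $D<-4$, and any torsion point $P\neq O$ on $E$. The number $\tau(E,P)$ depends only on the isomorphism class of the pair, and
\begin{equation}\label{pm}
\tau(E,P)=\tau(E,Q)\iff Q=\pm P .
\end{equation}
Hasse's question asks whether $\tau$ separates the conjugates of $(E,P)$ over $K$. We will show that it separates any two CM pairs, whether or not they have the same order or the same quadratic field. \medskip

The method is to pass to the conjugate of $E$ with the largest $j$-invariant, as in the work on singular moduli in \cite{abp,bmz,k}, and to compare absolute values. Estimates of this kind are also used in \cite{jks2}, for three families of small moduli. For a general modulus the obstacle is that $P$ may lie very close to a zero or a pole of $\wp$. We get around this by letting $P$ vary over the generators of $\langle P\rangle$. At least half of these stay away from the zeros, and at least two thirds stay away from the pole, whatever the order of $P$. Hence no division into cases according to $\mm$ is needed, and the results of \cite{su,m} are not used. When $2$ or $3$ splits we use a congruence instead; it generalizes the arguments of \cite[Thms. 2, 7]{m}. The result is the following. \bigskip

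\noindent {\bf Main Theorem.} {\it If two CM pairs satisfy $\tau(E,P)=\tau(E',P')$, then there is an isomorphism $E\to E'$ taking $P$ to $P'$. In particular, for every CM pair,
$$\Q\big(\tau(E,P)\big)=\Q\big(j(E),\tau(E,P)\big).$$}

\noindent {\bf Corollary.} {\it Let $(E,P)$ be a CM pair, let $\mm$ be the annihilator of $P$ in $\OO$, and put $\tau=\tau(E,P)$.

(a) The field $K(\tau)$ contains the ring class field of $\OO$, and its degree over $K$ is $h(D)\,|(\OO/\mm)^\times/\{\pm1\}|$.

(b) If $\OO=R_K$, then $K(\tau)=\textsf{K}_\mm$, whether or not $\mm$ is a conductor. Moreover, $\Q(\tau)=\textsf{K}_\mm$ if $\mm\neq\overline{\mm}$, and $[\textsf{K}_\mm:\Q(\tau)]=2$ if $\mm=\overline{\mm}$.} \bigskip

The case $d_K\equiv 1$ (mod $8$), $\mm\mid(2)$ of part (b) is Conjecture 1 of \cite{m}. \medskip

Neither hypothesis on $E$ can be dropped. For $D=-3$ and $D=-4$ the modified Weber functions both vanish at a torsion point, so the first assertion fails (the second is trivial). Without complex multiplication the second assertion fails too. Indeed, the cubic $2j(j-1728)^2-3j(j-1728)+1$ has no rational root, and by \eqref{two} below each of its roots is the $j$-invariant of a curve having a point of order $2$ with $\tau=1$. \medskip

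The second assertion of the Main Theorem and the Corollary are proved in Sections \ref{sec:2}--\ref{sec:4}. Section \ref{sec:5} compares different quadratic fields and uses two tables from \cite{abp}. The numerical inequalities in the paper can all be checked with a pocket calculator.

\section{The conjugates of a $\tau$-invariant.}\label{sec:2}

For a CM pair $(E,P)$ we write $j=j(E)$ and $K=\Q(\sqrt D)$, and we let $N$ be the order of $P$. The ring $\widehat{\OO}=\OO\otimes\widehat{\Z}$ acts on the torsion subgroup of $E$, which is isomorphic to $K/\OO$. For $\alpha\in\widehat{\OO}^\times$ let $\sigma_\alpha\in\mathrm{Gal}(K^{\ab}/K)$ be the Artin symbol of the id\`ele $\alpha^{-1}$. By the main theorem of complex multiplication (\cite[Thm. 5.4]{sh}, \cite[Ch. 10]{l}), the numbers $j$ and $\tau(E,P)$ lie in $K^{\ab}$, the $\sigma_\alpha$ make up $\mathrm{Gal}(K^{\ab}/K(j))$, and
\begin{equation}\label{rec}
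\tau(E,P)^{\sigma_\alpha}=\tau(E,\alpha P).
\end{equation}
The automorphism $\sigma_\alpha$ raises roots of unity to the power $\alpha\bar\alpha$. We will mostly use the subgroup $U=\widehat{\Z}^\times$, with its Haar measure of mass $1$. For $a\in U$ the automorphism $\sigma_a$ depends on $K$ but not on $\OO$. Its restriction to $\Q^{\ab}$ is a square, so it fixes every multiquadratic field. \medskip

Write $E=\C/[\omega,1]$ with $\omega$ in the standard fundamental domain, and put
$$q=e^{2\pi i\omega},\qquad X=e^{\pi\sqrt{|D|}}.$$
Then $|q|\le e^{-\pi\sqrt3}<0.004334$. Call $E$ {\it principal} if $E\cong\C/\OO$. The theory of reduced forms gives
\begin{equation}\label{princ}
q^{-1}=(-1)^DX\ \text{ if $E$ is principal},\qquad |q|^{-1}\le\sqrt X\ \text{ otherwise}.
\end{equation}
One of $\pm P$ is represented by $z=s+t\omega$, with $s,t\in\Q$ and $0\le t\le\frac12$. Put $t(P)=t$ and $u=e^{2\pi iz}$, so that $|u|=|q|^{t(P)}$. The $q$-expansions in \cite[Chs. 4, 18]{l} give $\tau(E,P)=\Lambda\,c(P)$, where
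\begin{align*}
\Lambda&=q^{-1}\Big(1-264\sum_{n\ge1}\frac{n^9q^n}{1-q^n}\Big)\prod_{n\ge1}(1-q^n)^{-24},\\
c(P)&=1+12\sum_{n\in\Z}\frac{q^nu}{(1-q^nu)^2}-24\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}.
\end{align*}

\begin{lem}\label{lem:1}
(a) $|\Lambda-q^{-1}|<1100$.

(b) $c(P)=1+12u/(1-u)^2+\varepsilon$, where $|\varepsilon|\le17|q|^{1/2}$.

(c) If the distance from $z$ to $[\omega,1]$ is at least $\delta$, where $0<\delta\le\frac12$, then $|c(P)|\le 3/(\pi\delta)^2+4$.
\end{lem}

\begin{proof}
(a) Replacing the coefficients of both factors by majorants, we get $|\Lambda-q^{-1}|\le(AB-1)/r$, where $r=0.004334$ and
$$A=1+264\sum_{n\ge1}\frac{n^9r^n}{1-r^n}<5.14,\qquad B=\prod_{n\ge1}(1-r^n)^{-24}<1.111 .$$

(b) The function $w/(1-w)^2$ is invariant under $w\mapsto1/w$. For $n\ge1$ we have $|q^nu|\le|q|^n$ and $|q^n/u|\le|q|^{n-1/2}$. With $y=|q|^{1/2}<0.066$ this gives
$$|\varepsilon|\le\frac{12(y+3y^2)}{(1-y^2)(1-y)^2}<17y .$$

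(c) We have $12u/(1-u)^2=-3/\sin^2\pi z$. Take $z=z_1+iz_2$ with $|z_1|\le\frac12$. Then
$$|\sin\pi z|^2\ge\sin^2\pi z_1+\pi^2z_2^2\ge\sin^2\pi\delta .$$
The second inequality is clear if $|z_1|\ge\delta$, and otherwise follows from $\sin^2\pi\delta-\sin^2\pi z_1\le\pi^2(\delta^2-z_1^2)$. Now use $1/\sin^2\phi\le1/\phi^2+0.6$, valid for $0<\phi\le\pi/2$, and $|\varepsilon|<1.2$.
\end{proof}

Suppose that $E$ is principal and $t(P)\ge\theta>0$, and put $\xi=X^{-\theta}$. Then $|u|\le\xi$, and part (b) yields
\begin{align}
|c(P)-1|&\le\frac{12\xi}{(1-\xi)^2}+\frac{17}{\sqrt X},\label{up}\\
|c(P)|&\ge\frac{1-10\xi+\xi^2}{(1+\xi)^2}-\frac{17}{\sqrt X},\quad\text{if }\xi<\rho=5-2\sqrt6 .\label{low}
\end{align}
For \eqref{low}, note that $1+12u/(1-u)^2=(u+\rho)(u+\rho^{-1})/(1-u)^2$. Both bounds improve as $|D|$ grows. For $\theta=\frac16$ and $|D|=24,27,36$ the right side of \eqref{low} is $0.196\ldots$, $0.299\ldots$, $0.522\ldots$. For $\theta=\frac1{12}$ and $|D|=84$ it is $0.084\ldots$. Accordingly we set
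$$m(D)=\begin{cases}0.19,&|D|=24,\\ 0.29,&27\le|D|<36,\\ 0.5,&|D|\ge36.\end{cases}$$

Let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{lem}\label{lem:2}
Let $r\neq0$ be an element of $\Q/\Z$. The set of $a\in U$ with $\|ar\|<\frac16$ has measure at most $\frac12$, and the set with $\|ar\|<\frac1{12}$ has measure at most $\frac13$.
\end{lem}

\begin{proof}
If $r$ has order $n$, then $ar$ is uniformly distributed over the elements of order $n$. For $k\mid n$, sort these elements into cosets of $\frac1k\Z/\Z$. If $k$ is prime, each coset that occurs contains at least $k-1$ of them. If every prime factor of $n$ divides $n/k$, it contains $k$ of them. On the other hand, an open arc of length $\lambda$ contains at most $\lceil k\lambda\rceil$ points of a coset.

For $\lambda=\frac13$, let $k$ be an odd prime factor $p$ of $n$ and use $\lceil p/3\rceil\le(p-1)/2$. If there is none, take $k=2$ when $4\mid n$; the case $n=2$ is trivial.

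For $\lambda=\frac16$, let $k$ be a prime factor $p\ge5$ of $n$ and use $\lceil p/6\rceil\le(p-1)/3$. If there is none, take $k=3$ when $9\mid n$ and $k=4$ when $8\mid n$. In the remaining cases $n\mid12$, and the set in question is empty.
\end{proof}

\begin{lem}\label{lem:3}
(a) For every CM pair, $|c(aP)|<63$ for a set of $a\in U$ of measure at least $\frac23$.

(b) If $E$ is principal and $|D|\ge24$, then $|c(aP)|>m(D)$ for a set of measure at least $\frac12$.

(c) If $E$ is principal and $|D|\ge84$, then $|c(aP)|>0.08$ for a set of measure at least $\frac23$.
\end{lem}

\begin{proof}
If $t\neq0$, the distance from $aP$ to the origin is at least $\frac{\sqrt3}2\|at\|$. If $t=0$, it is $\|as\|$. By Lemma \ref{lem:2}, we can apply Lemma \ref{lem:1}(c) with $\delta=\sqrt3/24$ on a set of measure at least $\frac23$. Since $576/\pi^2+4<63$, this proves (a).

If $t\neq0$, then $t(aP)=\|at\|$, and (b) and (c) follow from Lemma \ref{lem:2} and \eqref{low}. If $t=0$, then $c(aP)=1-3/\sin^2(\pi as)+\varepsilon$ has absolute value greater than $1$ for every $a$.
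\end{proof}

For the rest of the paper we consider two CM pairs for which
\begin{equation}\label{eq}
\tau=\tau(E,P)=\tau(E',P'),
\end{equation}
and we mark everything belonging to the second pair with a prime. By \eqref{pm}, our task is to show that $j=j'$. Applying an automorphism of $\overline{\Q}$ to both pairs preserves \eqref{eq}, as well as $D,D',N,N'$. Since the class equation is irreducible, either one of the two curves can be made principal in this way.

\section{The case $(D/2)=1$ or $(D/3)=1$.}\label{sec:3}

Let $p\in\{2,3\}$, and let $v$ be a valuation of $\overline{\Q}$ with $v(p)=1$. Congruences in this section are modulo the maximal ideal of $v$.

\begin{lem}\label{lem:4}
For every CM pair, $\tau(E,P)$ is $v$-integral and is congruent to $j$ or to $0$. It is congruent to $j$ unless $N=p$ and $P$ reduces to $O$.
\end{lem}

\begin{proof}
Since $j$ is integral, $E$ has a Weierstrass model with good reduction at $v$. In the notation of \cite[III.1]{si},
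$$\tau(E,P)=-\frac{c_4c_6}{\Delta}\big(b_2+12x(P)\big),\qquad j=\frac{c_4^3}{\Delta},\qquad c_4\equiv b_2^2,\qquad c_6\equiv-b_2^3 .$$
Hence $\tau(E,P)\equiv j$ whenever $v(12x(P))>0$. If $x(P)$ is not integral, then $N=p^n$ and $v(x(P))\ge-2/(p^n-p^{n-1})$, by \cite[Thm. VII.3.4]{si}. For $n\ge2$ this still gives $v(12x(P))>0$.

It remains to consider $N=p$. Put $k=j-1728$. The definition of $\tau$ shows that it is the $x$-coordinate on the model $y^2=x^3-3jkx+2jk^2$ of $E$. For $N=2$ and $N=3$, respectively, $\tau(E,P)$ is therefore a root of
\begin{align}
x^3-3jkx+2jk^2&\equiv x(x-j)^2&&(p=2),\label{two}\\
x^4-6jkx^2+8jk^2x-3j^2k^2&\equiv x(x-j)^3&&(p=3).\notag
\end{align}
This proves the lemma.
\end{proof}

Now assume \eqref{eq}, and suppose that the Kronecker symbol $(D/p)$ is $1$. Then $p\OO=\mathfrak p\bar{\mathfrak p}$ and $E[p]=E[\mathfrak p]\oplus E[\bar{\mathfrak p}]$. The kernel of reduction in $E[p]$ is the first summand if $v$ lies over $\mathfrak p$, and the second if $v$ lies over $\bar{\mathfrak p}$. By Lemma \ref{lem:4} we can thus choose $v$ so that $\tau\equiv j$. The reduction of $E$ is ordinary, while the invariant $0$ is supersingular in characteristics $2$ and $3$. Hence $\tau\not\equiv0$, and Lemma \ref{lem:4} applied to $(E',P')$ gives
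$$j\equiv\tau\equiv j'.$$
So $E$ and $E'$ have the same ordinary reduction, and its endomorphism algebra is both $K$ and $K'$. Moreover, by a theorem of Deuring \cite[Ch. 13, \S4]{l}, distinct singular moduli of a discriminant $D$ with $(D/p)=1$ have distinct reductions. We have proved:

\begin{thm}\label{thm:1}
If \eqref{eq} holds and $(D/2)=1$ or $(D/3)=1$, then $K=K'$. If in addition $D=D'$, then $j=j'$.
\end{thm}

\section{The case $K=K'$.}\label{sec:4}

Assume \eqref{eq}, with $K=K'$ and $j\neq j'$. We may suppose that $|D|\ge|D'|$ and that $E$ is principal. Both pairs have the same automorphisms $\sigma_a$, so \eqref{rec} gives
$$\Lambda\,c(aP)=\Lambda'\,c(aP')\quad\text{for all }a\in U .$$
If $|D|\ge24$, the set in Lemma \ref{lem:3}(b) for $P$ meets the set in Lemma \ref{lem:3}(a) for $P'$, because $\frac12+\frac23>1$. Lemma \ref{lem:1}(a) then yields
\begin{equation}\label{key}
m(D)(X-1100)<63\big(|q'|^{-1}+1100\big).
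\end{equation}

\noindent{\it Case 1: $D=D'$.} Here $h(D)\ge2$, and Theorem \ref{thm:1} excludes $D=-15,-20,-23$. Hence $|D|\ge24$ and $X>4.8\cdot10^6$. The curve $E'$ is not principal, so \eqref{princ} and \eqref{key} give $0.19(X-1100)<63(\sqrt X+1100)$. This is false for such $X$. \medskip

\noindent{\it Case 2: $|D|>|D'|$.} Write $D=f^2d_K$ and $D'=f'^2d_K$, with $f>f'$. Since $|D'|>4$, we have $|D|\ge27$ and $X>1.2\cdot10^7$. Also $\sqrt{|D|}-\sqrt{|D'|}\ge\sqrt3$, so that $|q'|^{-1}\le X'<0.004334X$. The right side of \eqref{key} is then less than $0.28X$, and the left side is greater. \medskip

Both cases are impossible. This gives the first statement of the next theorem. The second follows on taking $(E',P')=(E,P)^\sigma$, where $\sigma$ is any automorphism of $\overline{\Q}$ fixing $\tau(E,P)$.

\begin{thm}\label{thm:2}
If \eqref{eq} holds and $K=K'$, then $(E,P)\cong(E',P')$. For every CM pair, $j(E)\in\Q(\tau(E,P))$.
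\end{thm}

\begin{proof}[Proof of the Corollary]
By Theorem \ref{thm:2}, $K(\tau)$ contains the ring class field $K(j)$, which has degree $h(D)$ over $K$. By \eqref{rec} and \eqref{pm}, the conjugates of $\tau$ over $K(j)$ correspond to the elements of $(\OO/\mm)^\times/\{\pm1\}$. This proves (a).

For $\OO=R_K$ we get $K(\tau)=\textsf{K}_\mm$ from \eqref{hasse}. An automorphism which is nontrivial on $K$ changes the annihilator of $P$ into $\overline{\mm}$. If $\mm\neq\overline{\mm}$, it cannot fix $\tau$, by Theorem \ref{thm:2}, and so $K\subset\Q(\tau)$. If $\mm=\overline{\mm}$, then $\tau$ has the real conjugate $\tau(\C/\mm,1+\mm)$, and so $K\not\subset\Q(\tau)$.
\end{proof}

\section{The case $K\neq K'$.}\label{sec:5}

In this section we assume \eqref{eq} with $K\neq K'$, and we derive a contradiction. By Theorem \ref{thm:2}, the field $F=\Q(\tau)$ contains $j$ and $j'$. By Theorem \ref{thm:1}, none of $(D/2)$, $(D/3)$, $(D'/2)$, $(D'/3)$ is $1$. This means that
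\begin{equation}\label{cong}
|D|,\,|D'|\equiv0,\,3,\,4,\,12,\,16\text{ or }19\pmod{24}.
\end{equation}
The possible values begin with $12,16,19,24,27,28,36$. All those below $120$ have one class per genus \cite[Table 2.1]{abp}, except for $76$ and $108$, which have class number $3$.

\subsection{Reduction to twenty-one pairs of discriminants.}

The next two lemmas also hold with the two pairs interchanged. The first is a variant of an observation of Andr\'e and Edixhoven on ring class fields; see \cite[\S4.1]{abp}.

\begin{lem}\label{lem:5}
We have $[\Q^{\ab}(\tau):\Q^{\ab}]\le2$. The group $W$ of those $a\in U$ for which $\sigma_a$ fixes $j'$ has index at most $2$ in $U$, and $W=U$ if $|D'|<120$.
\end{lem}

\begin{proof}
The field $L=K^{\ab}\cap K'^{\ab}$ is normal over $\Q$ and contains $\Q^{\ab}(\tau)$. Its Galois group $G$ is generated by the abelian subgroups $\mathrm{Gal}(L/K)$ and $\mathrm{Gal}(L/K')$. Their intersection $Z$ is therefore central, and $G/Z\cong(\Z/2\Z)^2$. If $g,g'$ generate $G$ modulo $Z$, then $[g,g']$ generates the commutator subgroup, and $[g,g']^2=[g^2,g']=1$. Hence $[L:\Q^{\ab}]\le2$.

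It follows that $K'(j')$ has degree at most $2$ over the genus field $K'(j')\cap\Q^{\ab}$. This rules out $|D'|=76,108$, so the degree is $1$ if $|D'|<120$. The genus field is multiquadratic and is fixed by every $\sigma_a$, which proves the assertions about $W$.
\end{proof}

We will use the standard index formula
$$\psi(n)=\big[\widehat{\OO}^\times:(\widehat{\Z}+n\widehat{\OO})^\times\big]=n\prod_{p\mid n}\Big(1-\frac{(D/p)}{p}\Big).$$

\begin{lem}\label{lem:6}
Either $2\sqrt D\,P=O$, or $N\in\{3,5,6,8,10\}$. Consequently, every prime $\ell\ge7$ dividing $N$ divides $D$, and
$$|c(P)|\le1.4\max(|D|,25).$$
\end{lem}

\begin{proof}
Let $\nu$ be the order of $\sqrt D\,P$, and let $\Omega=\{(\alpha/\bar\alpha)P:\alpha\in\widehat{\OO}^\times\}$. We have $(\alpha-\bar\alpha)P=O$ exactly when $\alpha\in\widehat{\Z}+\nu\widehat{\OO}$, so $|\Omega|=\psi(\nu)$. The automorphisms $\sigma_{\alpha/\bar\alpha}$ fix $\Q^{\ab}$. By Lemma \ref{lem:5} and \eqref{rec}, $\Omega$ has at most two elements up to sign. Hence either $\psi(\nu)\le2$, or $\psi(\nu)=4$ and $-P\in\Omega$.

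In the first case \eqref{cong} gives $\nu\le2$. In the second it gives $\nu\in\{3,5\}$ with $\nu\nmid D$, or $\nu=4$ with $D$ even. In the second case, choose $\alpha$ with $(\alpha+\bar\alpha)P=O$. Its components at the primes not dividing $\nu$ can be replaced by $1$, so the part of $N$ which is prime to $\nu$ divides $2$.

If $\nu=3$ or $5$, then $\sqrt D$ is a unit at $\nu$, and so $N=\nu$ or $2\nu$. If $\nu=4$, then $N\ge4$ is a power of $2$. Write the $2$-component of $\alpha$ as $x+y\sqrt D/2$, with $x,y\in\Z_2$. From $2xP=O$ we see that $x$ is even. As $\alpha$ is a unit, $\sqrt D/2$ is a unit at $2$. Hence $2P$ has order $4$, and $N=8$.

Finally, nonzero vectors of $[\omega,1]$ have length at least $1$. The distance from $P$ to the origin is therefore at least $1/(2\sqrt{|D|})$ if $\nu\le2$, and at least $\frac1{10}$ otherwise. Lemma \ref{lem:1}(c) gives $|c(P)|\le\frac{12}{\pi^2}\max(|D|,25)+4$, which implies the stated bound.
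\end{proof}

The bound in Lemma \ref{lem:6} holds for all conjugates of both pairs, since these also satisfy \eqref{eq}. From now on we take $|D|>|D'|$.

\begin{prop}\label{prop:1}
If $E$ is principal, then $E'$ is principal and $\Q(j')\subseteq\Q(j)$. If moreover $|D|\ge36$, then $\Q(j')=\Q(j)$ and
\begin{equation}\label{gap}
X<3\max(|D'|,25)\,X'.
\end{equation}
\end{prop}

\begin{proof}
Suppose $E$ is principal and $E'$ is not. Then $h(D')\ge2$, so $|D'|\ge24$ and $|D|\ge27$. There is an $a\in W$ with $|c(aP)|>0.08$. This follows from Lemma \ref{lem:3}(b) if $W=U$. Otherwise $|D|>120$ and $W$ has measure $\frac12$, and it follows from Lemma \ref{lem:3}(c). The number $\tau^{\sigma_a}=\tau(E,aP)$ is also the invariant of a conjugate of $(E',P')$ whose curve is $E'$. Lemma \ref{lem:6} and \eqref{princ} give
$$0.08(X-1100)<1.4|D|(\sqrt X+1100),$$
which is false for $|D|\ge27$. Thus $E'$ is principal. Applying this to the conjugates of the two pairs, we see that every automorphism fixing $j$ fixes $j'$. \medskip

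Now let $|D|\ge36$. Lemmas \ref{lem:3}(b) and \ref{lem:6} give
$$0.5(X-1100)<1.4\max(|D'|,25)(X'+1100),$$
and \eqref{gap} follows, because $X'>53000$. This inequality and \eqref{cong} force $|D'|\ge24$. If $|D'|=24$ they force $|D|=36$; then both class numbers are $2$, and we are done. So let $|D'|\ge27$. Then \eqref{gap} shows that $|D|<2|D'|$, and that $|D'|\ge84$ whenever $|D|\ge120$.

If $\Q(j')\neq\Q(j)$, we can conjugate the pairs so that $E'$ is principal and $E$ is not. The argument of the first paragraph, with the pairs interchanged, yields
$$m'(X'-1100)<1.4|D|(\sqrt X+1100),$$
where $m'=0.29$ if $|D|<120$ and $m'=0.08$ otherwise. The right side is less than $2.8|D'|\cdot1.1\sqrt{3|D'|X'}$, so
$$m'\sqrt{X'}<6|D'|^{3/2}.$$
For $|D'|=27$ and $m'=0.29$, the left side exceeds $1000$ and the right side is less than $850$. For $|D'|=84$ and $m'=0.08$, the left side exceeds $10^5$ and the right side is less than $5000$. Since $\sqrt{X'}/|D'|^{3/2}$ increases with $|D'|$, we have a contradiction in all cases.
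\end{proof}

From now on both curves are principal. Allombert, Bilu and Pizarro-Madariaga \cite[Cor. 4.2, Table 4.1]{abp} determined all the cases in which $\Q(j)=\Q(j')$ and $K\neq K'$. After the entries violating \eqref{cong} are deleted, their result says that this field is multiquadratic and that $|D|,|D'|$ both belong to one of the sets
\begin{gather*}
\{12,16,19,27,28,43,67,163\},\quad\{24,64,88\},\quad\{36,48\},\\
\{40,60,75,100,115,235\},\quad\{52,91,403\},\quad\{51,187\},\\
\{96,192,288\},\quad\{180,240\},\quad\{195,520,715\},\\
\{120,160,280,760\},\quad\{340,595\},\quad\{480,960\}.
\end{gather*}
Nine pairs from these sets satisfy $|D|\ge36$ and \eqref{gap}.

For $|D|<36$ we must consider the pairs taken from $\{12,16,19,24,27,28\}$. We omit $(12,27)$, for which $K=K'$, and $(24,27)$ and $(24,28)$, for which $\Q(j')\not\subseteq\Q(j)$. Altogether twenty-one possibilities for $(|D'|,|D|)$ remain. We arrange them according to an auxiliary prime $\ell$.
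$$\begin{array}{c|l}
\ell&(|D'|,|D|)\\ \hline
7&(12,16),\ (16,19),\ (16,24),\ (16,27),\ (27,43),\ (36,48),\\
&(40,60),\ (60,75),\ (75,100),\ (100,115),\ (120,160)\\
11&(12,19),\ (12,24),\ (12,28),\ (16,28),\ (19,27),\ (27,28)\\
17&(19,24),\ (19,28),\ (28,43),\ (64,88)
\end{array}$$
In each case $\Q(j)$ is multiquadratic (possibly $\Q$). The degree $[\Q(j):\Q(j')]$ is $2$ if $|D|=24$, and $1$ otherwise.

\subsection{The remaining pairs.}

\begin{lem}\label{lem:7}
For each pair in the table, $F=\Q(j)$.
\end{lem}

\begin{proof}
The prime $\ell$ does not divide $DD'$, so it does not divide $NN'$, by Lemma \ref{lem:6}. In each case exactly one of $D,D'$ is a square modulo $\ell$. Let $E_1$ be the curve with this discriminant, and $E_2$ the other curve. At a place $v$ over $\ell$, both have models $y^2=4x^3-g_2x-g_3$ with good reduction.

By Deuring's theorem \cite[Ch. 13, \S4]{l}, the reduction of $E_1$ has the same endomorphism ring as $E_1$. Its only automorphisms are $\pm1$, so $g_2g_3$ is a $v$-unit for $E_1$.

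We can choose $v$ so that $g_2g_3\equiv0$ for $E_2$. For $\ell=7,11$ any $v$ will do, since the reduction is supersingular and every supersingular invariant in these characteristics is $0$ or $1728$. For $\ell=17$, the singular moduli of discriminants $-24$, $-28$, $-88$ are
$$12^3(1+\sqrt2)^2(5+2\sqrt2)^3,\qquad255^3,\qquad60^3(155+108\sqrt2)^3,$$
and their norms are divisible by $17$.

Every conjugate of $\tau$ over $\Q(j,j')=\Q(j)$ has the form $\tau(E_1,Q_1)=\tau(E_2,Q_2)$, where $Q_1,Q_2$ are nonzero points of order prime to $\ell$. Such points have $v$-integral coordinates. Hence $\tau(E_2,Q_2)\equiv0$, and so $x(Q_1)\equiv0$. Reduction is injective on torsion of order prime to $\ell$, so this determines $Q_1$ up to sign. Therefore $\tau$ has only one conjugate over $\Q(j)$.
\end{proof}

As $F$ is multiquadratic, it is fixed by all the $\sigma_a$ and $\sigma'_a$. Hence $aP=\pm P$ and $aP'=\pm P'$ for all $a\in U$, which means that
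$$N,N'\in\{2,3,4,6\}.$$
By Lemma \ref{lem:7} and \eqref{rec}, the group $\langle P\rangle$ is stable under $\widehat{\OO}^\times$. The orbit of $\langle P'\rangle$ under $\widehat{\OO}'^\times$ has at most two elements if $|D|=24$, and one element otherwise.

If a prime $p\mid N'$ did not divide $D'$, it would be inert, and $\widehat{\OO}'^\times$ would permute the $p+1\ge3$ subgroups of order $p$ transitively. So every prime factor of $N'$ divides $D'$, and likewise for $N$ and $D$. This eliminates the pairs containing $19$, $43$ or $115$.

If $t(P')=0$, then $P'=\pm1/N'$ on $\C/\OO'$, and the orbit of $\langle P'\rangle$ has $\psi'(N')=N'$ elements. This requires $N'=2$ and $|D|=24$, and then $|c(P')|<2.1$ by Lemma \ref{lem:1}(b). The same reasoning shows that $t(P)\neq0$. A nonzero value of $t(P)$ or $t(P')$ is at least $\frac16$, and it is at least $\frac14$ when the discriminant is $-16$. From \eqref{up} we obtain the following bounds, for either pair.
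$$\begin{array}{c|cccc}
\text{discriminant}&-12&-12&-16&\le-27\\
t\text{ at least}&1/6&1/4&1/4&1/6\\ \hline
|c-1|\text{ less than}&2.9&1&0.6&1
\end{array}$$
In particular, $|c(P')|<4$ if $|D'|=12$, and $|c(P')|<2.1$ in all the other remaining cases. We now compare the two sides of $\Lambda c(P)=\Lambda'c(P')$. \medskip

\noindent{\it Case 1: all pairs except $(27,28)$ and $(12,16)$.} Here $|D|\ge24$, so $|c(P)|>0.19$ by \eqref{low}. The quotient $|\Lambda/\Lambda'|$ is at least $(X-1100)/(X'+1100)$. This exceeds $80$ for $(12,24)$ and $(12,28)$, and it exceeds $16$ for the other pairs; the smallest value is $16.7\ldots$, for $(16,24)$. Hence $|c(P')|>15$ if $|D'|=12$, and $|c(P')|>3$ otherwise. This contradicts the bounds above. \medskip

\noindent{\it Case 2: $(27,28)$.} Both $c(P)$ and $c(P')$ have positive real part. But $\Lambda$ and $\Lambda'$ are real and have opposite signs, by \eqref{princ} and Lemma \ref{lem:1}(a). This is a contradiction. \medskip

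\noindent{\it Case 3: $(12,16)$.} Here $|c(P)|>0.4$ and $|\Lambda/\Lambda'|>5$, so $|c(P')|>2$. It follows that $t(P')=\frac16$ and $N'=6$. On $E'=\C/\Z[\sqrt{-3}]$, the only subgroups of orders $2$ and $3$ which are stable under $\widehat{\OO}'^\times$ are generated by $(1+\sqrt{-3})/2$ and $\sqrt{-3}/3$. Therefore $P'=\pm(\frac12+\frac16\sqrt{-3})$, and
$$u'=-e^{-\pi/\sqrt3},\qquad1+\frac{12u'}{(1-u')^2}=-0.446\ldots .$$
Lemma \ref{lem:1}(b) gives $|c(P')|<1$, again a contradiction. \medskip

No pair remains, and we have proved:

\begin{thm}\label{thm:3}
CM pairs belonging to different imaginary quadratic fields have different $\tau$-invariants.
\end{thm}

Theorems \ref{thm:2} and \ref{thm:3} together give the Main Theorem.

\end{document}
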